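\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\begin{document}
\title{On the arcs of a virtual permutation and its flow of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{NN}, Najnudel and Nikeghbali attach a flow of operators to a random virtual permutation
$(\sigma_N)_{N\geq 1}$ whose law is invariant by conjugation. They show that this flow is the limit of
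the powers of $\sigma_N$ with exponents of order $N$, and that its generator gives the limit of the
rescaled eigenangles of $\sigma_N$. We give a short proof of their theorem, for all invariant laws and
with explicit constants. It uses neither the classification of these laws nor their representation by
independent points on circles. The construction of the flow and both convergence results are deduced
from one bound on the number of points in the arcs of the cycles.
\end{abstract}
\maketitle

\section{Introduction}

When the rescaled eigenvalues of a sequence of random matrices converge to a point process, one would
like to see this process as the spectrum of a limiting operator. Such operators are known at the edge
and in the bulk of the classical ensembles (see Ram\'{\i}rez, Rider and Vir\'ag \cite{RVV}, and Valk\'o
and Vir\'ag \cite{VV}). For permutation matrices, the question can be asked in an almost sure sense,
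because all the dimensions are coupled by the {\it virtual permutations} of Kerov, Olshanski and Vershik
\cite{KOV}. These are the sequences $(\sigma_N)_{N\geq1}$ in which $\sigma_N$ permutes $\{1,\dots,N\}$
and is obtained by erasing $N+1$ from the cycles of $\sigma_{N+1}$. Their conjugation-invariant laws,
called {\it central measures}, were classified by Tsilevich \cite{Tsi98} by means of Kingman's theorem on
exchangeable partitions \cite{King}. The best known examples are the Ewens measures, for which the almost
sure convergence of the rescaled eigenangles was proved in \cite{NNp}.

Najnudel and Nikeghbali \cite{NN} found the limiting operator for every central measure. They work on a
countable set $E$, with one permutation $\sigma_I$ for each finite subset $I$, and their theorem can be
summarized as follows.
\begin{itemize}
\item The asymptotic relative positions of the points in their cycles define a random metric $d$ on $E$.
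The completion $\widehat E$ consists of circles and isolated points, and rotating the circles gives a flow
$(S^\alpha)_{\alpha\in\RR}$ (Proposition \ref{circles} and Corollary \ref{flow} below).
\item If $(\alpha_n)_{n\geq1}$ are integers such that $\alpha_n/n\to\alpha$, then
$\sigma_I^{\alpha_{|I|}}$ is uniformly close to $S^\alpha$ on $I$, outside an event whose probability is
exponentially small in $|I|$ (Corollary \ref{convergence}).
\item The operators $T^\alpha f=f\circ S^\alpha$ have a generator $U$ with explicit eigenspaces, and the
eigenangles of $\sigma_I$, multiplied by $|I|$, converge to the eigenvalues of $iU$, multiplicities
included (Propositions \ref{operators}, \ref{eigenfunctions} and \ref{eigenangles}).
\end{itemize}
In the arXiv version of \cite{NN}, these results are found in Sections 4 and 5, the two limit theorems
being Propositions 4.6 and 5.6.

The proof in \cite{NN} first determines the law of the limiting object. The lengths of the cycles come
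from Kingman's theorem and the relative positions from a martingale. The joint law of these positions is
then computed, and the virtual permutation is represented, on an enlarged probability space, by
independent uniform points on a union of circles and a segment. The convergence of the powers is obtained
from binomial and beta tail estimates, with a separate argument for $\alpha=0$. We know of no other proof
of the theorem. The representation by independent points is also the starting point of Bahier's study of
characteristic polynomials \cite{Bah}, and a flow for the circular unitary ensemble has been constructed by
Maples, Najnudel and Nikeghbali \cite{MNN}.

The point of the present article is that no law has to be determined. The set of the points lying between
$x$ and $y$ in a cycle is exchangeable outside $\{x,y\}$, so its frequency in $I$ is concentrated around a
limit. Only $|I|^2$ arcs and cycles are determined by points of $I$, so the largest error $\eta_I$ among
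them is small as well. Once two degenerate behaviours have been excluded by symmetry, the rest is
deterministic. The smallness of $\eta_I$ shows that each cycle is dense in a circle, and that the short
cycles do not contribute to the nonzero eigenangles. It also gives the convergence of the powers, through
the inequality
$$2\,d\big(\sigma_I^m(x),S^{m/|I|}(x)\big)^2\leq\Big(\frac{|m|}{|I|}+3\Big)\,\eta_I,$$
valid for all $x\in I$ and $m\in\ZZ$, whose proof is a Euclidean division. We quote only two results,
both about coin tossing: Hoeffding's bound for the binomial law, and de Finetti's theorem for
$\{0,1\}$-valued variables, whose short proof is recalled. As by-products, the estimate is uniform in the
exponent, and the almost sure convergences hold along sequences of sets which need not be nested. The
classification of central measures and the representation by independent points, which serve as tools in
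\cite{NN}, are neither used nor reproved.

The definitions of $d$, $S^\alpha$, $T^\alpha$ and $U$ are those of \cite{NN}, and so is the elementary
computation of the eigenfunctions. For Ewens measures, the picture of circles whose arcs are measured by
limiting frequencies goes back to Tsilevich and Kerov \cite{Tsi,KT}; see the account by Neretin
\cite{Ner}. Applying de Finetti's theorem to exchangeable combinatorial structures is a classical method,
used by Aldous \cite{Ald} for partitions and by Gnedin \cite{Gne} for ordered partitions. The union bound
over sets determined by a few sample points is a standard device of statistical learning (see
\cite[Chapter 4]{DGL}). Our contribution is the reduction of the theorem to the bound on $\eta_I$.

Section \ref{s1} fixes the notation and introduces the arcs. Section \ref{s2} contains the probabilistic
part of the proof. In Section \ref{s3}, we build the flow $(S^\alpha)_{\alpha\in\RR}$ and compare it with
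the powers of $\sigma_I$, and in Section \ref{s4}, we turn to the operators and to their spectrum.

\section{Virtual permutations and their arcs}\label{s1}

Throughout the article, $E$ is a countably infinite set, and $\cF(E)$ is the set of its nonempty finite
subsets.

\begin{definition}
A {\it virtual permutation} of $E$ is a family $\sigma=(\sigma_I)_{I\in\cF(E)}$, where $\sigma_I$ is a
permutation of $I$, such that for $I\subset J$, erasing the points of $J\setminus I$ from the cycles of
$\sigma_J$ gives $\sigma_I$.
\end{definition}

\noindent
If $E$ is the set of positive integers, such a family is equivalent to the sequence of its terms
$\sigma_N=\sigma_{\{1,\dots,N\}}$, and we recover the notion of the introduction.

We write $x\sim y$ if $x$ and $y$ lie in the same cycle of $\sigma_I$ for one, and hence for every, set
$I$ containing them. The classes of this equivalence relation are the {\it cycles} of $\sigma$. The class
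of $x$ is denoted by $\cC(x)$, and $F:=\{x\in E:\cC(x)=\{x\}\}$ is the set of {\it fixed points}. For
$x\sim y$ in $I$, let $k_I(x,y)$ be the least $k\geq0$ such that $\sigma_I^k(x)=y$. For $x\sim y\sim z$ in
$I$, we have
\begin{equation}\label{chasles}
k_I(x,y)+k_I(y,z)-k_I(x,z)\in\{0,|\cC(x)\cap I|\}.
\end{equation}

\begin{definition}
For $x\sim y$, the {\it arc} $[x,y)$ is the set of the points $z\in\cC(x)$ such that
$k_I(x,z)<k_I(x,y)$, where $I$ is any finite set containing $x$, $y$ and $z$. For $x\not\sim y$, we put
$[x,y):=\emptyset$.
\end{definition}

\noindent
The choice of $I$ does not matter: if a cycle is written starting from $x$, erasing some of its other
points preserves the order of those which remain. Note that $[x,x)=\emptyset$, and that
\begin{equation}\label{count}
k_I(x,y)=\big|[x,y)\cap I\big|\qquad\text{for $x\sim y$ in $I$.}
\end{equation}

A permutation $g$ of $E$ with finite support acts on virtual permutations by relabelling the points:
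$(g\sigma g^{-1})_{g(I)}:=g\circ\sigma_I\circ g^{-1}$. It carries the cycles, the arcs and the fixed
points of $\sigma$ to those of $g\sigma g^{-1}$. The law of a random virtual permutation $\sigma$ is
{\it central} if $g\sigma g^{-1}$ has the same law as $\sigma$ for every such $g$.

\section{Central measures and the lengths of the arcs}\label{s2}

From now on, $\sigma$ is a random virtual permutation of $E$ with a central law. We call a deterministic
sequence $(I_n)_{n\geq1}$ in $\cF(E)$ {\it admissible} if $|I_n|\geq n$ for all $n$; every strictly
increasing sequence is admissible. For random variables with values in $[0,\infty]$, we write $Z_I\to Z$
if $Z_{I_n}$ tends to $Z$ almost surely along each admissible sequence. This implies convergence in
probability as $|I|\to\infty$, since otherwise it would fail along an admissible sequence. For uniformly
bounded variables, it therefore implies convergence in $L^p$ for all $p\in[1,\infty)$.

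The two results that we quote are the following.
\begin{itemize}
\item (De Finetti \cite{dF}.) Let $(\xi_z)$ be a countably infinite family of $\{0,1\}$-valued random
variables, whose law is invariant under the finitely supported permutations of the indices. Then there is
a random variable $p\in[0,1]$ conditionally on which the $\xi_z$ are independent Bernoulli variables of
parameter $p$.
\item (Hoeffding \cite{Hoe}.) If $B$ is binomial with parameters $N\geq1$ and $p$, then
$\PP[\,|B-Np|\geq s\,]\leq2e^{-2s^2/N}$ for all $s>0$.
\end{itemize}

\begin{remark}
For completeness, here is the classical proof of the first one. Let $\bar\xi_I$ be the average of the
$\xi_z$ over $I$. Expanding the square gives $\EE[(\bar\xi_I-\bar\xi_J)^2]\leq1/|I|+1/|J|$, so $\bar\xi_I$
has a limit $p$ in $L^2$, which is unchanged when finitely many indices are permuted. Hence, for $h$
bounded and measurable, $\EE[h(p)\xi_{z_1}\cdots\xi_{z_r}]$ does not depend on the distinct indices
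$z_1,\dots,z_r$. Averaging them over $r$ large disjoint sets shows that it equals $\EE[h(p)p^r]$, and these
moments determine the conditional law.
\end{remark}

\noindent
For $A\subset E$ and $I\in\cF(E)$, let $\mu_I(A):=|A\cap I|/|I|$ be the frequency of $A$ in $I$.

\begin{proposition}\label{density}
Let $K\subset E$ be a deterministic set with at most two elements, and let $A$ be a random subset of $E$
whose law is invariant under the finitely supported permutations fixing each point of $K$. Then there is a
random variable $\mu(A)\in[0,1]$ such that, for all $I\in\cF(E)$ and $t>0$,
$$\PP\big[\,|\mu_I(A)-\mu(A)|\geq t\,\big]\leq8e^{-|I|t^2/2}.$$
Moreover, $\mu_I(A)\to\mu(A)$, and $A\subset K$ almost surely on the event $\{\mu(A)=0\}$.
\end{proposition}

\begin{proof}
Let $\mu(A)$ be the variable $p$ given by de Finetti's theorem for $(\mathbf 1_{z\in A})_{z\notin K}$. The
last assertion is then clear. Put $n=|I|$. We can assume that $t\leq1$, and then that $nt>4$, because
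$8e^{-2}>1$. In the sum
$$n\,(\mu_I(A)-p)=\sum_{z\in I}(\mathbf 1_{z\in A}-p),$$
the terms indexed by $K$ contribute at most $2<nt/2$ in absolute value. By Hoeffding's bound, applied
conditionally on $p$, the sum of the other terms reaches $nt/2$ in absolute value with probability at most
$2e^{-nt^2/2}$. This proves the inequality, and the Borel--Cantelli lemma gives the convergence.
\end{proof}

\noindent
By centrality, the proposition applies to $F$, $\cC(x)$ and $[x,y)$, with $K$ equal to $\emptyset$,
$\{x\}$ and $\{x,y\}$ respectively. We put
$$\lambda(x):=\mu(\cC(x)),\qquad\Delta(x,y):=\mu([x,y)).$$
These are the variables of \cite{NN}, namely the limits of $|\cC(x)\cap I|/|I|$ and, by \eqref{count}, of
$k_I(x,y)/|I|$ when $x\sim y$. Almost surely, $\lambda$ takes a constant value $\lambda(\cC)$ on each cycle
$\cC$, and $\sum_{\cC}\lambda(\cC)\leq1$ by Fatou's lemma. Let $\lambda_1\geq\lambda_2\geq\cdots$ be the
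nonzero terms of this sum, followed by zeros if there are finitely many.

The quantity which controls all our approximations is
$$\eta_I:=\max_{x,y\in I}\ \max\Big\{\big|\mu_I(\cC(x))-\lambda(x)\big|,\
\big|\mu_I([x,y))-\Delta(x,y)\big|\Big\}.$$
It involves the $|I|$ sets $\cC(x)$ and the $|I|(|I|-1)$ arcs with distinct endpoints. A union bound and
the Borel--Cantelli lemma therefore give:

\begin{corollary}\label{discrepancy}
For all $I\in\cF(E)$ and $t>0$, we have $\PP[\eta_I\geq t]\leq8|I|^2e^{-|I|t^2/2}$. In particular,
$\eta_I\to0$.
\end{corollary}

\noindent
It remains to check that distinct points do not merge in the limit, and that no mass is lost.

\begin{proposition}\label{positive}
The following statements hold almost surely.
\begin{itemize}
\item If $x\sim y$ and $x\neq y$, then $\Delta(x,y)>0$. Consequently, $\lambda(x)=0$ if and only if
$x\in F$.
\item We have $\mu(F)=1-\sum_k\lambda_k$. Consequently, $F$ is empty if $\sum_k\lambda_k=1$, and infinite
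otherwise.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $x\neq y$. On the event $\{x\sim y,\ \Delta(x,y)=0\}$, Proposition \ref{density} gives $[x,y)=\{x\}$
almost surely, so that $\sigma_I(x)=y$ for every $I$ containing $x$ and $y$. By centrality, all the points
of $I\setminus\{x\}$ are equally likely to be $\sigma_I(x)$. Our event has thus probability at most
$1/(|I|-1)$ for all such $I$, that is, probability zero. The consequence follows, since
$\lambda(x)\geq\Delta(x,y)$ and since the frequency of a singleton tends to zero.

For $\epsilon>0$, the set $E$ is now the disjoint union of $F$, of the finitely many cycles such that
$\lambda(\cC)\geq\epsilon$, and of $A_\epsilon:=\{z:0<\lambda(z)<\epsilon\}$. Hence
$$0\leq\mu_I(A_\epsilon)\to1-\mu(F)-\sum_{k:\,\lambda_k\geq\epsilon}\lambda_k.$$
The law of $\lambda(z)$ does not depend on $z$, so $\mu_I(A_\epsilon)$ and its limit have expectation
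$\PP[0<\lambda(x)<\epsilon]$. Letting $\epsilon$ decrease to zero, we see that $1-\mu(F)-\sum_k\lambda_k$
is nonnegative with mean zero. Finally, $F$ is infinite if $\mu(F)>0$, and it is empty if $\mu(F)=0$ by
Proposition \ref{density}.
\end{proof}

\section{A flow of rotations on the completion of $E$}\label{s3}

For $u\in\RR/\lambda\ZZ$, let $\|u\|$ be the smallest absolute value of a representative of $u$. Following
\cite{NN}, we denote by $\delta(x,y)$ the class of $\Delta(x,y)$ modulo $\lambda(x)$ when $x\sim y$, and
we put
$$d(x,y):=\|\delta(x,y)\|\quad\text{if }x\sim y,\qquad d(x,y):=1\quad\text{otherwise.}$$
Let $H$ be the disjoint union of $F$ and of one circle $\RR/\lambda(\cC)\ZZ$ for each cycle $\cC$ which is
not a singleton. Two points $u$, $v$ of the same circle are at distance $\|v-u\|\leq1/2$, and any other two
distinct points are at distance $1$. This makes $H$ a complete metric space.

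\begin{proposition}\label{circles}
Almost surely, there is an injective map $\phi:E\to H$ with dense image, which is the identity on $F$,
sends each other cycle $\cC$ into its circle, and satisfies
\begin{equation}\label{phi}
\phi(y)-\phi(x)=\delta(x,y)\qquad\text{for all }x,y\in\cC.
\end{equation}
In particular, $d$ is a metric, and $\phi$ extends to an isometry from the completion $\widehat E$ of
$(E,d)$ onto $H$.
\end{proposition}

\begin{proof}
All the limits are taken along a fixed strictly increasing sequence of sets $I$ whose union is $E$. Let
$\cC$ be a cycle which is not a singleton, and let $\lambda=\lambda(\cC)>0$. Choose $o\in\cC$, and put
$\phi(x):=\delta(o,x)$ for $x\in\cC$. Dividing \eqref{chasles} by $|I|$ gives in the limit
$\delta(o,x)+\delta(x,y)=\delta(o,y)$, which is \eqref{phi}. For distinct $x,y\in\cC$, the identity
$k_I(x,y)+k_I(y,x)=|\cC\cap I|$ gives $\Delta(x,y)+\Delta(y,x)=\lambda$. Both terms are positive by
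Proposition \ref{positive}, so $\phi(x)\neq\phi(y)$.

Suppose now that $o\in I$. Every point of $[0,\lambda]$ is within $\eta_I+1/|I|$ of a number $k/|I|$ with
$0\leq k<|\cC\cap I|$, and by \eqref{count}, this number is within $\eta_I$ of
$\Delta(o,\sigma_I^k(o))$. Since $\eta_I\to0$, the set $\phi(\cC)$ is dense in its circle.
\end{proof}

\noindent
We identify $\widehat E$ with $H$, and we extend the notation by continuity: $u\sim v$ means that
$d(u,v)<1$, and on a circle, $\lambda(u)$ is the perimeter and $\delta(u,v)=v-u$. Since $E$ is dense, these
extensions do not depend on the choice of $\phi$. The next statement is now immediate.

\begin{corollary}\label{flow}
Almost surely, for each $\alpha\in\RR$, there is a unique map $S^\alpha:\widehat E\to\widehat E$ such that
$S^\alpha(u)\sim u$ for all $u$, and $\delta(u,S^\alpha(u))=\alpha$ modulo $\lambda(u)$ for $u\notin F$. It
is the identity on $F$ and the rotation $u\mapsto u+\alpha$ on each circle. These maps are bijective
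isometries, and they satisfy $S^{\alpha+\beta}=S^\alpha S^\beta$ and
$d(S^\alpha(u),S^\beta(u))\leq|\alpha-\beta|$.
\end{corollary}

\noindent
Let us compare this flow with the powers of $\sigma_I$. Each turn around a cycle creates an error of at
most $\eta_I$. Many turns are made only if the cycle is short, and then any two points of its circle are
close. The following inequality covers both situations.

\begin{proposition}\label{key}
Almost surely, for all $I\in\cF(E)$, $x\in I$ and $m\in\ZZ$,
$$2\,d\big(\sigma_I^m(x),S^{m/|I|}(x)\big)^2\leq\Big(\frac{|m|}{|I|}+3\Big)\,\eta_I.$$
\end{proposition}

\begin{proof}
Let $r$ be the distance on the left-hand side. It vanishes if $x\in F$. Otherwise, put $n=|I|$,
$\ell=|\cC(x)\cap I|$, $\lambda=\lambda(x)$ and $y=\sigma_I^m(x)$, so that $r$ is the distance from
$\Delta(x,y)-m/n$ to $\lambda\ZZ$. Write $m=q\ell+k$ with $q\in\ZZ$ and $0\leq k<\ell$. Then
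$k=k_I(x,y)$, and
$$r\leq\Big|q\lambda+\Delta(x,y)-\frac mn\Big|
=\Big|q\Big(\lambda-\frac\ell n\Big)+\Big(\Delta(x,y)-\frac kn\Big)\Big|\leq(|q|+1)\,\eta_I.$$
We also have $2r\leq\lambda\leq\ell/n+\eta_I$. Since $r\leq1$ and $|q|\ell\leq|m|+\ell\leq|m|+n$, we
conclude that
\[
2r^2\leq\frac{r\ell}{n}+r\eta_I\leq\frac{(|q|+1)\,\ell}{n}\,\eta_I+\eta_I
\leq\Big(\frac{|m|}n+3\Big)\,\eta_I.\qedhere
\]
\end{proof}

\begin{corollary}\label{convergence}
For all $M\geq0$, $\epsilon>0$ and $I\in\cF(E)$ of cardinality $n$,
\begin{equation}\label{uniform}
\PP\Big[\max_{x\in I}\ \max_{|m|\leq Mn}d\big(\sigma_I^m(x),S^{m/n}(x)\big)\geq\epsilon\Big]
\leq8n^2\exp\Big(-\frac{2n\epsilon^4}{(M+3)^2}\Big).
\end{equation}
Let $(\alpha_n)_{n\geq1}$ be integers such that $\alpha_n/n$ tends to $\alpha\in\RR$, and put
$$R_I:=\max_{x\in I}\,d\big(\sigma_I^{\alpha_{|I|}}(x),S^\alpha(x)\big).$$
Then there are $C(\epsilon),c(\epsilon)>0$, depending only on $\epsilon$ and $(\alpha_n)_{n\geq1}$, such
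that
$$\PP[R_I\geq\epsilon]\leq C(\epsilon)\,e^{-c(\epsilon)|I|}\qquad\text{for all }I\in\cF(E).$$
In particular, $R_I$ tends to zero almost surely along each admissible sequence, in probability, and in
$L^p$ for all $p\in[1,\infty)$.
\end{corollary}

\begin{proof}
By Proposition \ref{key}, the event in \eqref{uniform} forces $\eta_I\geq2\epsilon^2/(M+3)$, and Corollary
\ref{discrepancy} applies. Now take $M=\sup_n|\alpha_n|/n$. As soon as
$|\alpha_n/n-\alpha|\leq\epsilon/2$, the event $\{R_I\geq\epsilon\}$ implies the event in \eqref{uniform}
with $\epsilon/2$ in place of $\epsilon$. Any positive $c(\epsilon)<\epsilon^4/(8(M+3)^2)$ is then
suitable, the factor $8n^2$ and the finitely many remaining values of $n$ being absorbed in $C(\epsilon)$.
The last assertion follows from the Borel--Cantelli lemma and from $R_I\leq1$.
\end{proof}

\section{The flow of operators and the spectrum of its generator}\label{s4}

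As in \cite{NN}, a function $f:E\to\mathbb C$ is called {\it continuous} if it has a continuous extension
to $\widehat E$. This extension is unique, and we also denote it by $f$.

\begin{definition}
For $f$ continuous and $\alpha\in\RR$, let $T^\alpha f:=f\circ S^\alpha$. We say that $f$ is
{\it continuously differentiable} if, as $\alpha\to0$, the quotient $(T^\alpha f-f)/\alpha$ converges
pointwise on $\widehat E$ to a continuous function, which is then denoted by $Uf$.
\end{definition}

\begin{proposition}\label{operators}
Let $(I_n)_{n\geq1}$ be admissible, and let $(\alpha_n)_{n\geq1}$ and $\alpha$ be as in Corollary
\ref{convergence}. The following statements hold almost surely.
\begin{itemize}
\item The maps $T^\beta$ are linear operators on the space of continuous functions, and
$T^{\beta+\gamma}=T^\beta T^\gamma$ for all $\beta,\gamma\in\RR$.
\item A function $f$ on $\widehat E$ is continuously differentiable if and only if it is of class $C^1$ on
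each circle. In this case, $Uf=f'$ on the circles and $Uf=0$ on $F$.
\item If $x_n\in I_n$ tends to $x\in\widehat E$, then $y_n:=\sigma_{I_n}^{\alpha_{|I_n|}}(x_n)$ tends to
$S^\alpha(x)$, and hence $f(y_n)$ tends to $T^\alpha f(x)$ for every continuous $f$.
\end{itemize}
\end{proposition}

\begin{proof}
The first two items follow from Corollary \ref{flow}, since each circle and each point of $F$ is open in
$\widehat E$. The third one follows from $d(y_n,S^\alpha(x))\leq R_{I_n}+d(x_n,x)$.
\end{proof}

\noindent
The eigenvalue problem for $U$ can thus be solved on each circle separately.

\begin{proposition}\label{eigenfunctions}
Almost surely, the eigenvalues of $U$ are $0$ and the numbers $2i\pi j/\lambda_k$, where
$j\in\ZZ\setminus\{0\}$ and $\lambda_k>0$. The eigenspaces are as follows.
\begin{itemize}
\item The kernel consists of the functions which are constant on each cycle. Its dimension is the number
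$N\leq\infty$ of cycles of $\sigma$, which equals $|\{k:\lambda_k>0\}|$ if $\sum_k\lambda_k=1$, and is
infinite otherwise.
\item For $a\in\RR\setminus\{0\}$, the kernel of $U-ia$ has a basis indexed by the finitely many cycles
$\cC$ such that $a\lambda(\cC)\in2\pi\ZZ\setminus\{0\}$. The function attached to $\cC$ vanishes outside
$\cC$ and equals $y\mapsto e^{ia\delta(o,y)}$ on $\cC$, where $o$ is a chosen point of $\cC$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $b\in\mathbb C$. On $F$, the equation $Uf=bf$ reads $bf=0$. On a circle of perimeter $\lambda$, it reads
$f'=bf$: the solutions are the multiples of $u\mapsto e^{bu}$ if $e^{b\lambda}=1$, and only zero otherwise.
This gives the eigenspaces. The value of $N$ comes from Proposition \ref{positive}, and the cycles of the
second item are finitely many because they satisfy $\lambda(\cC)\geq2\pi/|a|$.
\end{proof}

\noindent
Let $X\subset\RR$ be the set of the eigenvalues of $iU$, and let $m(\gamma)$ be the multiplicity of
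$\gamma\in X$. Let $X_I$ be the set of the reals $\gamma$ such that $e^{i\gamma/|I|}$ is an eigenvalue of
the permutation matrix of $\sigma_I$, and let $m_I(\gamma)$ be the multiplicity of this eigenvalue. One
may also keep only the eigenangles $\gamma/|I|$ in $(-\pi,\pi]$: for large $|I|$, this does not change the
sums below. We use the convention $0\cdot\infty=0$.

\begin{proposition}\label{eigenangles}
For every continuous function $f:\RR\to\RR_+$ with compact support,
$$\sum_{\gamma\in X_I}m_I(\gamma)f(\gamma)\longrightarrow\sum_{\gamma\in X}m(\gamma)f(\gamma)$$
in $[0,\infty]$, almost surely along each admissible sequence, and in probability as $|I|\to\infty$.
\end{proposition}

\begin{proof}
Choose $M>0$ such that $f$ vanishes outside $[-M,M]$. Put $g(0):=0$ and
$g(t):=\sum_{j\in\ZZ\setminus\{0\}}f(2\pi j/t)$ for $t>0$. The sum is locally finite and vanishes for
$t<2\pi/M$, so $g$ is continuous on $\RR_+$. The eigenvalues of a cyclic permutation of length $\ell$ are
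the $\ell$-th roots of unity. By this fact and by Proposition \ref{eigenfunctions}, the two sides of the
statement are
$$f(0)N_I+\sum_{\cC}g(\mu_I(\cC))\qquad\text{and}\qquad f(0)N+\sum_{\cC}g(\lambda(\cC)),$$
where $N_I\leq N$ is the number of cycles of $\sigma$ which meet $I$.

Let $I$ run through an admissible sequence. Almost surely, $\eta_I$ tends to $0$, $\mu_I(F)$ tends to
$\mu(F)$, and $\mu_I(\cC(x))$ tends to $\lambda(x)$ for all $x\in E$. Once $\eta_I\leq\pi/M$, a cycle such
that $\lambda(\cC)<\pi/M$ either misses $I$ or satisfies $\mu_I(\cC)<2\pi/M$, so it contributes to neither
of the sums over $\cC$. The other cycles are finitely many, and their terms converge because $g$ is
continuous.

It remains to see that $N_I$ tends to $N$. If $F$ is empty, every cycle has a positive limiting frequency,
and thus meets all but finitely many sets of the sequence. If $F$ is not empty, then $\mu(F)>0$, and
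$N_I\geq|F\cap I|$ tends to $\infty=N$.
\end{proof}

\end{document}
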